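\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\QQ{\mathbb Q}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\OO{\mathcal O}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\newcommand{\step}[1]{\par\vspace{.2cm}\noindent\emph{#1}\ }

\begin{document}

\title{Symplectic fillings of rational singularities with many nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the minimal symplectic fillings of the links of a class of rational surface singularities whose resolution graphs may have any number of nodes, of any valence, and arbitrary legs. The fillings correspond bijectively to the solutions of a finite combinatorial problem, and each of them is a Milnor fiber of every singularity with the given graph. The proof shows that each abelianized positive factorization of the planar monodromy lifts to a positive factorization, uniquely up to Hurwitz moves.
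\end{abstract}

\maketitle

\section{Introduction}

The minimal symplectic fillings of standard contact lens spaces were classified by Lisca \cite{L}, and N\'emethi and Popescu-Pampu \cite{NPP1} identified them with the Milnor fibers of cyclic quotient singularities. Plamenevskaya and Starkston \cite{PS} showed that this picture breaks down for rational singularities with reduced fundamental cycle: some of their links have \emph{unexpected} fillings, which are not Milnor fibers. They also proved that the filling is unique if all exceptional curves have self-intersection at most $-5$, and they asked whether unexpected fillings exist in the remaining cases. We answer this question, by a complete classification, for a class of graphs with arbitrarily many nodes.

Let $\Gamma$ be a tree of rational curves with self-intersections $-e_v\leq-2$. Write $d_v$ for the valence of $v$, call $v$ a \emph{node} if $d_v\geq3$, and put $h_v=e_v-d_v$. We assume throughout that all $h_v\geq0$. Then the normal surface singularities with resolution graph $\Gamma$ are rational with reduced fundamental cycle, and they all have the same contact link $(Y_\Gamma,\xi_\Gamma)$.

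Beyond lens spaces, fillings have been classified for quotient singularities \cite{BO,PPSU} and for star-shaped graphs with sufficiently negative central vertex, beginning with Starkston \cite{S} and Choi and Park \cite{CP}; see also \cite{PSh} for the algebraic side. These graphs have at most one node, and the classifications start from a concave cap given by a dual graph, a method which is tied to star-shaped graphs. For several nodes, the closest result known to us is the uniqueness theorem of \cite{PS} just mentioned. Even finiteness is not automatic: $\xi_\Gamma$ is planar, but Baykur \cite{B} has found planar contact manifolds with infinitely many Stein fillings.

To state our result, attach $h_v$ new leaves to every vertex $v$ of $\Gamma$. Call the resulting tree $T_\Gamma$, and its set of leaves $H$; the elements of $H$ are the \emph{holes}. Let $d$ be the distance in $T_\Gamma$, every edge having length one. A \emph{cut} is a division of $H$ into two non-empty \emph{sides}. An \emph{abelian factorization} of $\Gamma$ is a multiset of cuts such that
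\[\text{any two holes } i,j \text{ are separated by exactly } d(i,j) \text{ of the cuts.}\]
There are finitely many abelian factorizations. We consider fillings up to symplectic deformation and diffeomorphisms which are the identity on the boundary. Every minimal strong filling determines an abelian factorization, its \emph{type} (Lemma \ref{lem:type}).

\begin{thm}\label{thm:main}
Assume that
\begin{enumerate}[leftmargin=1cm]
\item[(A)] $h_v\geq3$ for every node $v$ of $\Gamma$, and
\item[(B)] $\sum_u(h_u-1)\geq3$ for every path joining two different nodes, where the sum runs over all vertices of the path, including its ends.
\end{enumerate}
Then the type is a bijection from the minimal strong symplectic fillings of $(Y_\Gamma,\xi_\Gamma)$ to the abelian factorizations of $\Gamma$. Moreover, if $X$ is any normal surface singularity with resolution graph $\Gamma$, then each of these fillings is the Milnor fiber of a smoothing of $X$.
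\end{thm}

So these links have finitely many minimal fillings, none of them is unexpected, and the set of Milnor fibers does not depend on the analytic structure.

Nothing is assumed about the legs of $\Gamma$. Given (A), condition (B) holds as soon as each chain between two neighboring nodes contains at most one $(-2)$-curve. For linear graphs both conditions are empty, and we obtain another proof of Lisca's classification. The new cases are those with at least two nodes, and they can have many fillings. For example, take $n\geq2$ vertices of weight $-6$ in a row, and make them trivalent by attaching legs $(-2,-2)$. The daisy relation \cite[Lemma 3.5]{PVH-M} can be applied at any set of pairwise non-adjacent nodes, which gives at least $2^{n/2}$ different types.

Condition (B) serves only to exclude one pattern. A \emph{double lantern} is a set of four holes such that each of its three divisions into two pairs is induced by at least two of the cuts.

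\begin{thm}\label{thm:lantern}
Assume \textup{(A)}, and let $\Phi$ be an abelian factorization of $\Gamma$ without double lanterns. Then there is exactly one minimal strong filling of type $\Phi$, and it is a Milnor fiber of every singularity with graph $\Gamma$.
\end{thm}

We do not treat all graphs with reduced fundamental cycle. The examples of \cite{PS} show that some hypothesis at the nodes is needed in Theorem \ref{thm:main}, but we do not claim that (A) and (B) are optimal.

Our approach is modeled on the one by which Matkovi\v{c} \cite{M}, following Plamenevskaya and Van Horn-Morris \cite{PVH-M}, decided fillability on small Seifert fibered spaces. One passes to positive factorizations by Wendl's theorem, remembers only which holes each twist encircles, and reads off from the multiplicities that certain twists partition the holes. Factorizations are then studied as lifts of those on a page with holes capped off. In \cite{M} this analysis obstructs factorizations; here it classifies them. The additional ingredient is Lemma \ref{lem:normal}, which turns such a partition into information on the isotopy classes of the curves. Its proof adapts the filling of a torus by holomorphic graphs \cite{F}, by means of a $\bar\partial$-equation of the kind Chirka \cite{Ch} used to extend holomorphic motions.

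\subsection*{Overview} Section \ref{Sec2} describes the open book and its relation to fillings and smoothings. In Section \ref{Sec3}, we show that the abelian factorizations in question break into two smaller ones. This drives two inductions: smoothings are constructed in Section \ref{Sec4}, and uniqueness is proved in Section \ref{Sec5}.

\section{Open book presentation}\label{Sec2}

\subsection{Planar open book from the resolution graph}
Take a sphere with $e_v$ boundary components for each vertex $v$, and glue these along the edges of $\Gamma$. The result is a planar surface $P$ whose boundary components are the holes. Each edge of $T_\Gamma$ gives a curve in $P$, and these curves are disjoint. Let $\phi$ be the product of the positive Dehn twists along all of them. The open book $(P,\phi)$ supports $\xi_\Gamma$; see \cite{GM} and \cite[Section 4]{PS}.

We write $\tau_c$ for the positive twist along $c$, and regard a positive factorization as a sequence of isotopy classes of curves. A positive factorization of $\phi$ along homologically non-trivial curves defines a Lefschetz fibration, and so a Stein filling. The filling is unchanged by the \emph{Hurwitz moves} $(a,b)\leftrightarrow(\tau_a(b),a)$ on consecutive curves.

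\begin{thm}[Wendl \cite{W}]\label{thm:W}
Every minimal strong filling of a contact manifold supported by a planar open book $(P,\phi)$ is deformation equivalent to the filling defined by such a factorization of $\phi$.
\end{thm}

Each curve of a factorization divides the holes into two sets. The multiset of these cuts is the \emph{type} of the factorization.

\begin{lem}\label{lem:type}
The type of a positive factorization of $\phi$ is an abelian factorization of $\Gamma$, and it depends only on the filling.
\end{lem}

\proof
Cap off all holes except $i$ and $j$. Then $\phi$ becomes the $d(i,j)$-th power of the twist of an annulus, which proves the first claim.

The second claim is essentially in \cite{NPP2}. Fix a hole $o$, and attach $2$-handles with the page framing along all other binding components. We obtain a Lefschetz fibration with disk fibers, that is, a $4$-ball blown up once for each curve $c$ of the factorization. Up to sign, the exceptional classes $E_c$ are the only classes of square $-1$. The cocore of the handle at $i$ pairs non-trivially with $E_c$ exactly when $c$ separates $i$ from $o$.
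\endproof

\subsection{Milnor fibers}
Take a hole $o$ as the outer boundary of $P$. The single and pairwise multiplicities of $\phi$, in the sense of \cite{PVH-M,M}, are
\[m_i=d(o,i),\qquad m_{ij}=\tfrac12\bigl(d(o,i)+d(o,j)-d(i,j)\bigr).\]
The same numbers describe $X$ as a sandwiched singularity, and abelian factorizations are the candidates for incidence matrices in the theory of de Jong and van Straten. We use their result in the following form.

\begin{thm}[{\cite[Section 4]{dJvS}, \cite[Theorems 1.3 and 1.4, Sections 2 and 4]{PS}}]\label{thm:dJvS}
For every singularity $X$ with graph $\Gamma$ there are a hole $o$ and germs $\bar g_i\in x\CC\{x\}$, $i\neq o$, with $\ord(\bar g_i-\bar g_j)=m_{ij}$, which have the following property. Let $\Phi$ be an abelian factorization, and for $\gamma\in\Phi$ let $A_\gamma$ be the side not containing $o$. Suppose that there are distinct germs $x_\gamma\in t\CC\{t\}$, and germs $g_i\in\CC\{x,t\}$ with $g_i(x,0)=\bar g_i$, such that
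\[g_i-g_j=\textup{unit}\cdot\prod_{\gamma:\ i,j\in A_\gamma}(x-x_\gamma(t))\qquad(i\neq j).\]
Then $X$ has a smoothing whose Milnor fiber is the filling defined by a positive factorization of $\phi$ of type $\Phi$.
\end{thm}

In the language of \cite{dJvS}, the branches $y=\bar g_i(x)$ with the weights $m_i$ form a decorated curve for $X$. The curves $y=g_i(x,t)$, marked over the points $x_\gamma$ with $i\in A_\gamma$, form a picture deformation of it.

\subsection{Families of cuts}
For the inductions we allow any finite set $H$ of holes, and we allow a side of a cut to be empty. A cut is \emph{trivial} if one of its sides has at most one element. Two cuts \emph{cross} if each side of one meets each side of the other. We often specify a cut by one side, and we identify an edge of a tree with the cut it induces on the leaves.

A finite indexed family $\Phi$ of cuts \emph{factors} a tree $T$ with set of leaves $H$ if any two holes $i,j$ are separated by exactly $d(i,j)$ members of $\Phi$. Capping off all holes outside $H'\subset H$ gives a family $\Phi|_{H'}$ with the same index set, which factors the subtree spanned by $H'$.

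Suppose that, in the subtree spanned by four holes, a path of length $\ell\geq0$ separates $z,z'$ from $w,w'$. Comparing the three sums $d(z,z')+d(w,w')$, $d(z,w)+d(z',w')$ and $d(z,w')+d(z',w)$, we see that for some $g\geq0$ the divisions
\begin{equation}\label{eq:four}
zz'|ww',\quad zw|z'w',\quad zw'|z'w\qquad\text{are induced by}\qquad g+\ell,\quad g,\quad g
\end{equation}
cuts, respectively. The four holes form a double lantern exactly when $g\geq2$.

\section{Decomposing abelian factorizations}\label{Sec3}

\begin{notation}
A \emph{direction} at a vertex $v$ of $T$ is a component of $T-v$; we identify it with its set of holes. It is \emph{short} if it is a single vertex, and \emph{long} otherwise. A \emph{node} of $T$ is a vertex with at least three long directions. For $T=T_\Gamma$ these are the nodes of $\Gamma$, and $h_v$ is the number of short directions at $v$.
\end{notation}

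\begin{definition}
A family of cuts is \emph{good} if it has no double lantern and, after adding or deleting trivial cuts, it factors a tree in which every node has at least three short directions. Families on at most three holes count as good. A subfamily $N$ of a good family is \emph{flat} if its members cross neither each other nor any edge of the tree.
\end{definition}

\step{Three short directions.}
Let $\Phi$ factor $T$, and fix three holes $a_1,a_2,a_3$ adjacent to a vertex $v$. The side of a cut which contains at most one $a_i$ will be called its \emph{small side} at $v$. Let $n(w)$ be the number of small sides containing the hole $w$.

\begin{lem}\label{lem:node}
There is a set $Z_v$ of holes, possibly empty and contained in a single direction at $v$, such that for every direction $D$ disjoint from $Z_v$:
\begin{enumerate}[leftmargin=.8cm]
\item $n(w)=d(w,v)$ for $w\in D$;
\item a small side which meets $D$ is contained in $D\cup Z_v$;
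\item for $w\in D$ and $z\in Z_v$, exactly one small side contains both $w$ and $z$.
\end{enumerate}
\end{lem}

\proof
Since $n(a_i)+n(a_j)=2$, each $a_i$ lies in exactly one small side $A_i$. Any other hole is equidistant from the $a_i$, so it lies in all three $A_i$ or in none. Thus $A_i=\{a_i\}\cup Z_v$ for a set $Z_v$. Let $\varepsilon$ be the indicator function of $Z_v$. Computing $d(w,a_i)$ gives $n(w)=d(w,v)+2\varepsilon(w)$ for every hole $w$. Hence two holes $w,w'$ in different directions lie together in
\[\tfrac12\bigl(n(w)+n(w')-d(w,w')\bigr)=\varepsilon(w)+\varepsilon(w')\]
small sides. Two holes of $Z_v$ lie together in at least three, so they are in the same direction. The rest follows from the two formulas.
\endproof

\begin{lem}\label{lem:nolantern}
If $\Gamma$ satisfies \textup{(A)} and \textup{(B)}, then no abelian factorization of $\Gamma$ has a double lantern.
\end{lem}

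\proof
Let $Q=\{z,z',w,w'\}$ be as in \eqref{eq:four}, with $g\geq2$, and let the separating path run from $u$ to $v$. The distance from a hole of $Q$ to this path is $g$ plus the number of cuts which separate it from the other three. Hence $u$ and $v$ are nodes.

If $u=v$, then three of the four holes, say $z',w,w'$, lie outside $Z_v$. By Lemma \ref{lem:node}, a cut inducing $zw|z'w'$ has $z$ and $w$ in its small side, and there is at most one such cut. This contradicts $g\geq2$.

Let $u\neq v$, and let $M$ be the set of holes adjacent to the path. Condition (B) says that $|M|\geq\ell+4$. There are $3g+\ell$ cuts which divide $Q$ into pairs; let $k$ be the number of cuts which divide it into one and three holes. For $j\in M$, the tree gives
\[\sum_{q\in Q}d(j,q)=4+2\ell+4g+k.\]
Counting cuts, this sum is at least $2(3g+\ell)+k$. So $g=2$ and equality holds. This means that, for each cut not dividing $Q$ into pairs, all of $M$ lies on the side of the majority of $Q$.

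Consequently, the $\ell+6$ cuts which divide $Q$ into pairs factor a tree $T'$ with leaves $M\cup Q$, namely the spanned subtree with the holes of $Q$ moved to distance $2$ from the path. These cuts map $M\cup Q$ to points of $\{0,1\}^{\ell+6}$ whose squared Euclidean distances are the distances in $T'$. The edges of $T'$ give a congruent configuration, which is affinely independent because each leaf has a coordinate of its own. Therefore $|M|+4\leq\ell+7$, a contradiction.
\endproof

\begin{remark}
Condition (A) alone does not exclude double lanterns. Join two $(-6)$-curves by a chain of three $(-2)$-curves, and attach two further $(-2)$-curves to each of them. Let $A=\{a_1,a_2,a_3\}$ and $w,w'$ be the holes at one end, and $B=\{b_1,b_2,b_3\}$ and $z,z'$ those at the other. The ten cuts $\{a_i,z,z'\}\cup B$, $\{b_i,w,w'\}\cup A$, $\{z,w\}\cup B$, $\{z',w'\}\cup B$, $\{z,w'\}$, $\{z',w\}$ form an abelian factorization. We do not classify the fillings of such types.
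\end{remark}

\step{Linear trees.}
The next lemma plays the role that zero continued fractions play in \cite{L,NPP1}.

\begin{lem}\label{lem:linear}
Let $\Phi$ factor a tree which consists of a path between two holes $p,q$ and of $n\geq2$ further holes adjacent to this path. These can be numbered $1,\dots,n$ in their order from $p$ to $q$ so that, for some $1\leq k<n$, the cut
\[\{p,1,\dots,k\}\ |\ \{k+1,\dots,n,q\}\]
is crossed either by no member of $\Phi$, or by exactly two, namely $\{p,q\}$ and $\{q,1,\dots,k\}$.
\end{lem}

\proof
Each hole $j\neq p,q$ is separated from both $p$ and $q$ by exactly one cut. So the cuts which do not separate $p$ from $q$ partition these holes into \emph{blocks}. Let $S_j$ be the set of cuts separating $p$ from both $j$ and $q$. Then $|S_j|$ is the distance from $p$ to the neighbor of $j$. For $i\neq j$ with $|S_i|\leq|S_j|$, the equation $d(i,j)=|S_j|-|S_i|+2$ becomes
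\[|S_i\setminus S_j|=\begin{cases}1&\text{if $i$ and $j$ are in the same block,}\\0&\text{otherwise.}\end{cases}\]
In particular, $S_i$ and $S_j$ are nested if and only if $i$ and $j$ are in different blocks.

Suppose that there are several blocks. Choose $i_0$ with $|S_{i_0}|$ minimal, and let $B$ be its block. For $j\notin B$ we have $S_{i_0}\subset S_j$. For any other $i\in B$ we have $S_i\subset S_j$ as well, since the opposite inclusion would give $S_{i_0}\subset S_i$. So we can number the holes of $B$ first, and no cut crosses $\{p\}\cup B$.

Suppose that there is one block. It comes from the cut $\{p,q\}$. Number the holes in order, and let $S_1\setminus S_n=\{\gamma\}$. We claim that $\{i:\gamma\in S_i\}$ is an initial segment $\{1,\dots,k\}$. Otherwise there are $1<i<j<n$ with $\gamma\in S_j\setminus S_i$, and then $S_1\setminus S_i=S_j\setminus S_n=\{\gamma\}$. Take $\gamma'\in S_1\setminus S_j$ and $\gamma''\in S_i\setminus S_n$. Both differ from $\gamma$, so $\gamma'\in S_i\cap S_n$ and $\gamma''\notin S_j$. Thus they are two different elements of $S_i\setminus S_j$, which is impossible.

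Hence $\gamma$ is the cut $\{q,1,\dots,k\}$, and $S_i\setminus S_j=\{\gamma\}$ whenever $i\leq k<j$. Any other cut in $S_1\cup\dots\cup S_k$ therefore has $k+1,\dots,n,q$ on one side.
\endproof

\step{Splits and hinges.}

\begin{definition}
Let $L|R$ be a non-trivial cut. It is a \emph{split} for $\Phi$ if no member of $\Phi$ crosses it. It is a \emph{hinge} with \emph{pivot} $z\in L$ if the members which cross it are $\{z\}\cup V_1,\dots,\{z\}\cup V_r$, each occurring once, for a partition $R=V_1\sqcup\dots\sqcup V_r$ with $r\geq2$.

In both cases we choose a hole in $R$ and a hole in $L$, the latter different from the pivot, and name them $0$ and $\infty$. We put
\[H_1=\begin{cases}R\cup\{\infty\}&\text{for a split,}\\ R\cup\{z,\infty\}&\text{for a hinge,}\end{cases}\qquad\quad H_2=L\cup\{0\}.\]
A member $\gamma$ of $\Phi$ is \emph{outer} if it has a side $A_\gamma\subset L$. Otherwise it is \emph{inner}, and we let $A_\gamma$ be its side contained in $R$, or its side $\{z\}\cup V_j$. No $A_\gamma$ contains both $0$ and $\infty$.
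\end{definition}

\begin{prop}\label{prop:decomp}
Let $\Phi$ be a good family on at least four holes, and let $N\subset\Phi$ be flat. Then there is a split or a hinge $L|R$ which crosses no edge of the tree and no member of $N$, and for which $\Phi|_{H_1}$ and $\Phi|_{H_2}$ are good. Both $H_1$ and $H_2$ are smaller than $H$, except for a hinge with $|H|=4$.
\end{prop}

\proof
If $|H|=4$, all non-trivial edges and non-trivial members of $N$ give the same cut. Take it for $L|R$, or take any non-trivial cut if there are none. In \eqref{eq:four} we have $g=0$ or $g=1$, so we get a split or a hinge.

Let $|H|\geq5$. The last assertion then means that $|L|\geq3$ for a hinge. We may assume that $\Phi$ factors a tree $T$ as in the definition of a good family. If $\Phi$ contains the cut $\{w\}$ and the neighbor of $w$ has valence two, delete this cut and the last edge leading to $w$. This preserves the condition on nodes, and we do it as often as possible. By Lemma \ref{lem:node} we then have:
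\begin{enumerate}[leftmargin=.8cm]
\item[$(*)$] if $v$ has three short directions and $|Z_v|\leq1$, then every long direction at $v$ disjoint from $Z_v$ contains at least two holes.
\end{enumerate}
The cut $L|R$ will either be an edge, or arise by sorting the directions at a vertex which is not a node into two groups. In particular it will cross no edge.

\step{Case 1: $T$ has only one vertex $v$ of valence at least three.}
Then $v$ has three short directions and $|Z_v|\leq1$, so by $(*)$ it is not a node. If $Z_v=\emptyset$, all members of $\Phi$ are trivial and any $L|R$ is a split. If $Z_v=\{z\}$, the non-trivial members are the pairs $\{z,w\}$, once each, as in the daisy relation. At most one of them is in $N$. Let $R$ consist of two holes $w\neq z$ with $\{z,w\}\notin N$. This gives a hinge.

\step{Case 2: some node $v$ has $|Z_v|\leq1$.}
Let $R$ be a long direction at $v$ disjoint from $Z_v$. By $(*)$ and Lemma \ref{lem:node}, the edge $L|R$ is a split or a hinge, and $|L|\geq3$.

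\step{Case 3: neither of the above.}
At a node $v$, call a direction $D$ disjoint from $Z_v$ \emph{uniform} if every small side meeting both $D$ and $Z_v$ contains $Z_v$. Short directions are uniform. At most one direction disjoint from $Z_v$ is not uniform. Indeed, otherwise there are holes $w,w'$ in two such directions for which the small sides through $w$, and those through $w'$, each partition $Z_v$ into several parts. Some pair $z,z'\in Z_v$ is separated by both partitions. Then four small sides meet $\{z,z',w,w'\}$ in $\{z,w\}$, $\{z',w'\}$, $\{z,w'\}$ and $\{z',w\}$, and by \eqref{eq:four} we have a double lantern.

At each node, declare two long directions \emph{active}, namely that of $Z_v$ and one more, so that all the others are uniform. We claim that there is a path between two holes $p,q$ which uses both active directions at each of its nodes, and all long directions at its other vertices. This is clear if there are no nodes. Otherwise, start at a node and extend the path in both active directions. We can only fail by entering a node $v'$ through a direction which is not active at $v'$. In that case start again at $v'$. The union of the active directions at the starting node has become smaller, so the process ends.

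Let $D$ be a direction off the path at a node $v$ of the path. The small sides meeting $D$ are subsets of $D$, together with sets $Z_v\cup V$ where $V$ runs through a partition of $D$. Discard the cuts of the first kind and regard each $V$ as a single hole. Each $w\in D$ lies in $d(w,v)-1$ of the discarded sides. So, after doing this for all such $D$, we have a family as in Lemma \ref{lem:linear}, in which the holes $V$ are adjacent to $v$. Let $L|R$ be the cut given by that lemma, with $p\in L$.

This cut does not separate two holes $j\in L$ and $j'\in R$ adjacent to the same node $v$. Suppose it did. By symmetry, let $Z_v$ lie in the direction of $q$. Then $Z_v\cup\{j\}$ is a side of a cut crossing $L|R$, and it contains neither $p$ nor $j'$. By Lemma \ref{lem:linear} it equals $\{q,1,\dots,k\}$. So $Z_v=\{q\}$, and we are in Case 2.

Thus $L|R$ has the announced form in $T$, and no discarded cut crosses it. If it is not a split, the two crossing cuts make $L|R$ a hinge with pivot $p$, and $R|L$ a hinge with pivot $q$. We choose the pivot in a side with at least three holes. The holes $1,\dots,n$ are not all adjacent to one vertex, since this vertex could not be a node and we would be in Case 1. So some edge separates $p,1$ from $n,q$. Both crossing cuts cross this edge, hence they are not in $N$.

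\step{The restrictions are good.}
Restriction creates no double lanterns and no nodes. In the subtree spanned by $L\cup\{0\}$, every node keeps all its short directions. The same holds for $R$ together with one hole of $L$. For a hinge, it remains to consider the vertex at which $\infty$ is attached to the subtree spanned by $R\cup\{z\}$. Either this is the vertex at which the directions were sorted, which is not a node, or it is trivalent in the subtree spanned by $H_1$. A non-trivial cut of $\Phi|_{H_1}$ which separates $\infty$ from $z$ comes from some $\{z\}\cup V_j$, so exactly one of these separates $\infty$ from both $z$ and $0$. After deleting the trivial cuts $\{\infty\}$, the hole $\infty$ is therefore adjacent to the trivalent vertex, which is then not a node.
\endproof

\section{Constructing smoothings}\label{Sec4}

Let $\OO=\CC\{x,t\}$, and let $K$ be the fraction field of $\CC\{x\}$. An \emph{orientation} of a family $\Phi$ is a choice of a side $A_\gamma$ for each $\gamma\in\Phi$; this generalizes the choice of an outer boundary. Given an orientation, let $m_{ij}$ be the number of $\gamma$ with $i,j\in A_\gamma$.

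\begin{definition}
A \emph{configuration} for $\Phi$ is a collection of distinct points $[\sigma_i]\in\PP^1(K)$, $i\in H$, such that for some numbers $\kappa_i$
\begin{equation}\label{eq:shape}
\ord\det(\sigma_i,\sigma_j)=m_{ij}+\kappa_i+\kappa_j\qquad(i\neq j).
\end{equation}
A \emph{realization} of it consists of distinct germs $x_\gamma\in t\CC\{t\}$ and of vectors $s_i\in\OO^2$ such that
\begin{enumerate}[leftmargin=1.1cm]
\item[(R1)] $\det(s_i,s_j)=\text{unit}\cdot\prod_{\gamma:\,i,j\in A_\gamma}(x-x_\gamma)$ for $i\neq j$, and
\item[(R2)] an element of $\mathrm{PGL}_2(K)$ takes each $[s_i(x,0)]$ to $[\sigma_i]$.
\end{enumerate}
\end{definition}

Changing the orientation, or adding trivial cuts, changes $m_{ij}$ by a term of the form $\kappa_i+\kappa_j$. So it does not affect the notion of a configuration.

\begin{lem}\label{lem:orient}
The existence of a realization depends neither on the orientation nor on the trivial cuts.
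\end{lem}

\proof
Let $\pi=x-x_\gamma$. Modulo $\pi$, the vectors $s_i$ with $i\in A_\gamma$ are proportional, so they lie in a direct summand of rank one of $\CC\{t\}^2$. After a change of basis, their second coordinates are divisible by $\pi$. Divide these by $\pi$, and multiply the first coordinates of all other $s_i$ by $\pi$. This is a realization with the other side of $\gamma$ chosen. Finally, a cut with $|A_\gamma|\leq1$ imposes no condition.
\endproof

\begin{prop}\label{prop:exist}
Every configuration for a good family has a realization.
\end{prop}

\proof
We use induction on $|H|$ and omit trivial cuts. For $|H|\leq3$, take constant vectors. Otherwise, take $L|R$ from Proposition \ref{prop:decomp}, with $N=\emptyset$.

\step{A hinge on four holes.}
Number the holes and orient the cuts so that the chosen sides are $\{2,4\}$, $\{3,4\}$ and $\ell+1$ copies of $\{1,4\}$. By \eqref{eq:shape}, the configuration is equivalent to $(0,\infty,1,ux^\ell)$, where $u$ and $1-ux^\ell$ are units of $\CC\{x\}$. Put
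\[s_1=(0,1),\quad s_2=(1,0),\quad s_3=(1,1),\quad s_4=\Bigl(u\prod_{k=1}^{\ell+1}(x-kt),\ x\Bigr).\]
At $t=0$, the function $\det(s_3,s_4)$ has order one. So it is a unit times $x-x'(t)$, and $x'$ differs from $0$ and from all $kt$. This is a realization.

\medskip
In the other cases, orient $\Phi$ by the sides $A_\gamma$ of the inner and outer cuts. By induction we have realizations $s^1$ on $H_1$ and $s^2$ on $H_2$, for the restricted orientations. In both of them $\det(s_0,s_\infty)$ is a unit, so we may assume $s_0=(0,1)$ and $s_\infty=(1,0)$.

We will use the following observation. Suppose that vectors $s_i$, $i\in H$, satisfy (R2), and that every hole belongs to a triple on which (R1) holds. Then \eqref{eq:shape} holds for the $s_i(x,0)$ with all $\kappa_i=0$. In particular, $\det(s_i,s_j)$ is a unit whenever $m_{ij}=0$.

\step{A split.}
Normalize the configuration so that the holes $0$ and $\infty$ are at the points $0$ and $\infty$. At $t=0$, the points of $s^k$ are those of the configuration multiplied by some $\lambda_k\in K^*$. Take $i\in R\setminus\{0\}$ and $j\in L\setminus\{\infty\}$. The ratio of the $i$-th point to the $j$-th has order $m_{i0}+m_{j\infty}$, both in the configuration, by \eqref{eq:shape}, and for $s^1_i(x,0)$ and $s^2_j(x,0)$, by (R1). So $\lambda_1/\lambda_2$ is a unit, and after rescaling a coordinate in $s^1$ we have $\lambda_1=\lambda_2$.

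Take $s^1$ on $R$ and $s^2$ on $L$, with the points $x_\gamma$ of $s^1$ for inner cuts and those of $s^2$ for outer cuts. A substitution $x\mapsto x+\lambda t$ in $s^1$, for general $\lambda\in\CC$, makes these points distinct. By the observation, we have a realization.

\step{A hinge.}
There is exactly one cut $\gamma_0$ with $z,0\in A_{\gamma_0}$. Translate $x$ in both realizations so that $x_{\gamma_0}=0$. Up to a unit, $s^k_z=(x,r_k)$. Here $r_k$ is a unit times a product of $\mu=m_{z\infty}$ factors $x-x_\gamma$ with $x_\gamma\neq0$. We can arrange that
\begin{equation}\label{eq:match}
r_1(x,0)=r_2(x,0)\qquad\text{and}\qquad r_1(0,t)=r_2(0,t).
\end{equation}
Indeed, rescaling the second coordinate removes the unit from $r_k$. This gives the first equation, and the second one if $\mu=0$. If $\mu>0$, the two germs $r_k(0,t)$ are non-zero and vanish at $t=0$, so they agree after a suitable non-constant base change in each realization.

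We again use the points $x_\gamma$ of $s^1$ for inner cuts and those of $s^2$ for outer cuts. They become distinct after a substitution $x\mapsto x+\lambda tx^2$ in $s^1$, for general $\lambda\in\CC$. If we then divide $s^1_z$ by $1+\lambda tx$, it keeps its form and \eqref{eq:match} still holds.

By \eqref{eq:match}, the function $\delta=(r_2-r_1)/x$ is holomorphic and vanishes at $t=0$. Apply the map $(a,b)\mapsto(a,b+\delta a)$ to the vectors $s^1_i$ with $i\in R\cup\{z\}$. It preserves determinants, fixes $s_0$, and takes $s^1_z$ to $s^2_z$. Together with $s^2$, we now have a vector for every hole. Property (R2) holds because the two realizations agree at $t=0$ on the three holes $0,z,\infty$. Property (R1) holds on $R\cup\{z\}$ and on $H_2$. All remaining pairs have $m_{ij}=0$, so the observation completes the proof.
\endproof

\section{Lifting abelian factorizations}\label{Sec5}

Boundary twists are central and act trivially on curves. So we shrink the holes to marked points of a sphere, and work in its pure mapping class group $G_H$. Capping off a hole now means forgetting a marked point.

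In a factorization of type $\Psi$, we label the curves by the members of $\Psi$. We call two factorizations \emph{equivalent} if they are related by Hurwitz moves which carry the labels along. A curve with trivial cut is determined by its label and can be moved freely, so such curves are ignored.

\step{A normal form.}

\begin{lem}\label{lem:normal}
Let $L|R$ be a split or a hinge for $\Psi$. Let $D$ be a disk containing exactly the holes $R$, and let $\psi\in G_H$ be a product of powers of twists along curves disjoint from $c=\partial D$. Then every positive factorization of $\psi$ of type $\Psi$ is equivalent to a concatenation $F_1F_2$ such that:
\begin{enumerate}[leftmargin=.8cm]
\item $F_2$ has the outer labels, and its curves lie outside $D$;
\item $F_1$ has the inner labels, and its curves lie in a disk $D'\supset D$. For a split $D'=D$, and for a hinge $D'$ contains exactly the holes $R\cup\{z\}$.
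\end{enumerate}
\end{lem}

\proof
Identify the sphere with $\CC\cup\{\infty\}$ so that $D$ is the unit disk and the holes $0$ and $\infty$ are at the points with these names. Let $\Delta$ be another closed unit disk, with coordinate $x$ and base point $1$.

\step{An arrangement of graphs.}
We represent the factorization in the usual way by smooth maps $f_i\colon\Delta\to\CC\cup\{\infty\}$ with $f_i(1)=i$; compare \cite[Section 5]{PS}. Choose points $x_\gamma$ in the interior of $\Delta$ and an ordered system of arcs joining them to $1$. The curve labeled $\gamma$ bounds a disk containing the holes $A_\gamma$. Along the arc, move the marked points by an isotopy which shrinks this disk to a small round disk. As $A_\gamma$ contains at most one of $0$ and $\infty$, we can keep both fixed. Near $x_\gamma$, let the $f_i$ with $i\in A_\gamma$ be complex affine in a chart, with a common value at $x_\gamma$ and distinct derivatives, and let the other $f_i$ be constant. Extend over $\Delta$ without further collisions, with $f_0\equiv0$ and $f_\infty\equiv\infty$. The vanishing cycles form the given factorization, and other systems of arcs give equivalent ones.

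Over $\partial\Delta$ we get a pure braid in $\CC^*$ with image $\psi$ in $G_H$. Such a braid is unique up to full rotations of $\CC^*$. By the hypothesis on $\psi$, it is homotopic to a braid in which no point crosses $c$. After adding a collar to $\Delta$, we therefore have on $\partial\Delta$
\[|f_i|<1\ \text{ for } i\in R,\qquad |f_i|>1\ \text{ for } i\in L.\]
The graphs are holomorphic near the points $x_\gamma$ and disjoint elsewhere. So there is a smooth function $\nu$ on $\Delta\times\CC^*$, with compact support and vanishing near the fibers over the $x_\gamma$, such that all $f_i$ with $i\neq0,\infty$ solve
\begin{equation}\label{eq:dbar}
\bar\partial f=\nu(x,f)\,f.
\end{equation}

\step{A circle of solutions.}
We use the linear Riemann--Hilbert problem and the similarity principle, for which see \cite[Section 2.3 and Appendix C]{MS}. For $\zeta\in L^\infty(\Delta)$, let $\mathcal P\zeta\in W^{1,4}(\Delta)$ be the unique function with $\bar\partial\mathcal P\zeta=\zeta$ which is imaginary on $\partial\Delta$ and vanishes at $1$. The operator $\mathcal P\colon L^\infty\to C^0$ is compact, and $\nu$ is bounded. By Schauder's theorem, for each $\theta\in\RR$ there is a solution $\eta_\theta$ of
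\[\eta=\sqrt{-1}\,\theta+\mathcal P\bigl(\nu(x,e^\eta)\bigr).\]
Then $e^{\eta_\theta}$ solves \eqref{eq:dbar} and has modulus one on $\partial\Delta$.

Suppose that $k\in W^{1,4}(\Delta)$ satisfies $|\bar\partial k|\leq C|k|$ and $\re k=0$ on $\partial\Delta$. Then $k$ vanishes everywhere or nowhere. Indeed, write $\bar\partial k=ak$ with $a$ bounded, and solve $\bar\partial b=a$ with $b$ real on $\partial\Delta$. The function $ke^{-b}$ is holomorphic and imaginary on $\partial\Delta$, hence constant.

Applied to differences of solutions, this shows that $\eta_\theta$ is unique, that $\eta_{\theta+2\pi}=\eta_\theta+2\pi\sqrt{-1}$, and that the graphs of $e^{\eta_\theta}$, $\theta\in\RR/2\pi\ZZ$, are disjoint. It also shows that the linearization of the equation, a compact perturbation of the identity, is injective and so invertible. By the implicit function theorem and elliptic regularity, $\eta_\theta(x)$ is smooth in $(\theta,x)$. Applied to $\partial_\theta\eta_\theta$, it shows that this derivative vanishes nowhere. Thus
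\[c_x=\{e^{\eta_\theta(x)}:\theta\in\RR\},\qquad x\in\Delta,\]
is a smooth family of embedded circles in $\CC^*$, equal to $c$ on $\partial\Delta$.

\step{Counting intersections.}
By the similarity principle, two different solutions of \eqref{eq:dbar} meet in isolated points of positive multiplicity, and the multiplicity is one exactly at transverse points.

For $i\in R$, the function $f_i-e^{\eta_\theta}$ has no poles and has winding number zero on $\partial\Delta$. So it has no zeros. For $i\in L$, the function $1/f_i-e^{-\eta_\theta}$ has winding number zero on $\partial\Delta$, and it has a simple pole for each $\gamma$ with $i,0\in A_\gamma$. There is one such $\gamma$ if $i$ is the pivot, and none otherwise.

Hence $f_i(x)\notin c_x$ for all $x$, unless $i$ is the pivot $z$, and $f_z$ meets each $e^{\eta_\theta}$ once, transversally. Apply a family of diffeomorphisms of the sphere, equal to the identity over $1$, which takes $c_x$ to $c$. For a split, no marked point now crosses $c$. So the inner vanishing cycles lie in $D$ and the outer ones outside, and they can be reordered.

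For a hinge, the set $\{x:f_z(x)\in c\}$ is an embedded circle, parametrized by $\theta$. It bounds a disk $\Delta_0$, and $f_z(x)\in D$ exactly for $x\in\Delta_0$. Choose slightly larger disks $\Delta_1\supset\Delta_0$ and $D_1\supset D$ such that, over $\Delta_1$, the disk $D_1$ contains exactly the points $R\cup\{z\}$, all in its interior. Choose a new system of arcs as follows. First come the arcs to the points $x_\gamma\in\Delta_1$; they run parallel to a fixed arc from $1$ to $\partial\Delta_1$, and then stay in $\Delta_1$. The remaining arcs avoid $\Delta_1$.

Transport outside $\Delta_0$ can be chosen to preserve $D$, and transport inside $\Delta_1$ to preserve $D_1$. Let $D'\supset D$ be the transport of $D_1$ along the fixed arc. For $x_\gamma\in\Delta_1$, the vanishing cycle lies inside $D'$ if $\gamma$ is inner and outside $D'$ if $\gamma$ is outer. For $x_\gamma\notin\Delta_1$ the same holds with $D$ in place of $D'$. So every outer curve is disjoint from all inner curves which come after it, and we can move the inner curves to the front.
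\endproof

\step{Uniqueness.}
Let $\Phi$ be good, with tree $T$, and let $N\subset\Phi$ be flat. Choose disjoint curves $c_e$ and $c_\gamma$ inducing the edges $e$ of $T$ and the members $\gamma$ of $N$. We call
\[\psi=\prod_e\tau_{c_e}\prod_{\gamma\in N}\tau_{c_\gamma}^{-1}\]
a \emph{multitwist} for $(\Phi,N)$. Forgetting holes takes it to a multitwist for the restricted families. Only the case $N=\emptyset$ is needed in the end, but the induction passes through the others.

\begin{prop}\label{prop:unique}
Any two positive factorizations of $\psi$ of type $\Phi\setminus N$ are equivalent.
\end{prop}

\proof
We use induction on $|H|$; for $|H|\leq3$ there is nothing to prove. Take $L|R$ from Proposition \ref{prop:decomp}. It crosses no edge and no member of $N$. So it is induced by a curve $c=\partial D$ disjoint from the curves of $\psi$, and it is a split or a hinge for $\Phi\setminus N$. By Lemma \ref{lem:normal}, we may assume that the two factorizations are in normal form, $F_1F_2$ and $\widetilde F_1\widetilde F_2$, with disks $D'$ and $\widetilde D'$.

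\step{A split.}
Restriction to $H_1$ makes the curves outside $D$ trivial, and identifies the curves in $D$ with the curves in the sphere marked by $H_1$. By induction, $F_1$ and $\widetilde F_1$ are equivalent. Restricting to $H_2$, so are $F_2$ and $\widetilde F_2$.

\step{A hinge on four holes.}
Here $F_2$ consists of copies of $c$, and by \eqref{eq:four} we have $F_1=(a,b)$ with $\tau_a\tau_b=\tau_c^{-1}$. Identify $G_H$ with the level two subgroup of $\mathrm{PSL}_2(\ZZ)$, and curves with slopes, so that $c$ has slope $1/0$. The trace of $\tau_a\tau_b$ is $\pm(2-4\det(a,b)^2)$ and $a\neq b$, so $\det(a,b)=\pm1$. The same argument applies to the pairs $b,c$ and $c,a$. Thus $a$ and $b$ are consecutive integers.

Integer translations preserve the set of solutions, and $\tau_a\tau_b\neq\tau_b\tau_a$. So the solutions are the pairs $(k,k+\epsilon)$, $k\in\ZZ$, for one fixed sign $\epsilon$. A Hurwitz move takes $(a,b)$ to the solution beginning with $b$. Hence all solutions are related by Hurwitz moves. The labels match because the two cuts are different.

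\step{A hinge on more holes.}
The product of $F_1$ is a mapping class of $D'$. It preserves $c$, because $\psi$ and the twists of $F_2$ do. Since $D'\setminus D$ is an annulus with one marked point, this product equals $\chi\,\tau_{\partial D'}^k$ with $\chi$ supported in $D$. Forgetting $R\setminus\{0\}$ turns one curve of $F_1$ into $\partial D'$ and makes the others trivial. So $k=1$, and the restriction of $F_1F_2$ to $H_2$ is $(\partial D',F_2)$.

By induction, Hurwitz moves take $(\partial D',F_2)$ to $(\partial\widetilde D',\widetilde F_2)$, respecting the labels. Curves in the sphere marked by $H_2$ correspond to curves outside $D$. We perform the same moves on $F_1F_2$, treating $F_1$ as a single block in the place of $\partial D'$. This is possible because the product of the block acts on curves outside $D$ as $\tau_{\partial D'}$, while a twist $\tau_a$ along a curve outside $D$ takes the block to one in $\tau_a(D')$ with product $\chi\,\tau_{\tau_a(\partial D')}$. So we may assume that $F_2=\widetilde F_2$ and $D'=\widetilde D'$.

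Now restrict to $H_1$. Every curve of $F_2$ becomes trivial or isotopic to $c$. So the restrictions of $N$ and of the outer cuts together form a flat subfamily $N_1$ of $\Phi|_{H_1}$, and $F_1$ and $\widetilde F_1$ restrict to factorizations of one and the same multitwist for $(\Phi|_{H_1},N_1)$. By induction these restrictions are equivalent. Curves in the sphere marked by $H_1$ correspond to curves in $D'$, so $F_1$ and $\widetilde F_1$ are equivalent as well.
\endproof

\proof[Proof of Theorem \ref{thm:lantern} and Theorem \ref{thm:main}]
Assume (A), and let $\Phi$ be an abelian factorization without double lanterns. Then $\Phi$ is good.

Given $X$, take $o$ and $\bar g_i$ from Theorem \ref{thm:dJvS}, and orient $\Phi$ by the sides not containing $o$. The vectors $\sigma_o=(1,0)$ and $\sigma_i=(\bar g_i,1)$ form a configuration, which has a realization by Proposition \ref{prop:exist}. All $\det(s_o,s_i)$ are units, so we may assume that $s_o=(1,0)$ and $s_i=(g_i,1)$. By (R2), we have $g_i(x,0)=a\bar g_i+b$ for some $a,b\in K$. Comparing the orders of the differences shows that $a$ is a unit; if $|H|=2$, we may take $a=1$. Then $b$ is holomorphic, and the germs $(g_i-b)/a$ satisfy the hypotheses of Theorem \ref{thm:dJvS}. So $X$ has a Milnor fiber of type $\Phi$.

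By Theorem \ref{thm:W}, any minimal strong filling of type $\Phi$ comes from a positive factorization of $\phi$ of this type. By Proposition \ref{prop:unique} with $N=\emptyset$, Hurwitz moves take it to the factorization of the Milnor fiber. This proves Theorem \ref{thm:lantern}.

If (B) holds as well, then by Lemma \ref{lem:nolantern} this applies to every abelian factorization of $\Gamma$. Together with Lemma \ref{lem:type}, we obtain Theorem \ref{thm:main}.
\endproof

\end{document}
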